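\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark*}{Remark}
\newtheorem*{algo}{Algorithm 1}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\npos}{pos}
\DeclareMathOperator{\nneg}{neg}
\newcommand{\oA}{\mathring{A}}
\newcommand{\oS}{\mathring{\Sigma}}
\newcommand{\oT}{\mathring{T}}
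\newcommand{\hS}{\widehat{\Sigma}}
\newcommand{\hT}{\widehat{T}}
\newcommand{\tF}{\widetilde{F}}
\newcommand{\bH}{\overline{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\br}[1]{\langle #1\rangle}

\title[Many large spikes in random effects models]
{Principal components in random effects models with many large spikes and unknown noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the outlier eigenvalues and eigenvectors of MANOVA estimators when the number of traits is proportional to the sample size $n$. Each variance component consists of an arbitrary bounded noise covariance and up to $L\le n^{1-c}$ spikes of unrestricted size, and the effects need not be Gaussian. We locate the outliers at the rate $\sqrt{L/n}$, which is optimal up to a factor $n^\eps$, and we derive their eigenvector projections and Gaussian fluctuations. Earlier results for these models assumed Gaussian noise and boundedly many bounded spikes, and gave rates only for isotropic noise. We then construct an estimator of the principal eigenvalues of one component that uses no knowledge of the noise. Above an explicit threshold it attains the same rate and removes eigenvector aliasing. For a range of isotropic models, we prove that no estimator can lower this threshold.
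\end{abstract}

\maketitle

\section{Introduction}

Mixed effects linear models split the covariance of a vector of traits into parts with different causes. The smallest instance is a twin study with $n$ individuals, in which the $p$ traits of twin $j$ in pair $i$ are written as
\begin{equation}\label{eq:twin}
\mathbf y_{i,j}=\boldsymbol\mu+\boldsymbol\alpha_i+\boldsymbol\eps_{i,j},\qquad
\operatorname{Cov}(\boldsymbol\alpha_i)=\Sigma_1,\qquad \operatorname{Cov}(\boldsymbol\eps_{i,j})=\Sigma_2 .
\end{equation}
The principal components of the genetic part $\Sigma_1$ show where a population can respond to selection. They are often read off a multivariate analysis of variance (MANOVA) estimate $\hS$.

This is misleading when $p$ is comparable to $n$. Fan, Johnstone and Sun \cite{FJS18} showed that an outlier eigenvalue $\lambda$ of $\hS$ tracks an eigenvalue of a surrogate matrix $\sum_r t_r(\lambda)\Sigma_r$, so that spikes of one component are aliased into the estimate of another. They obtained an $n^{-1/2+\eps}$ error bound, eigenvector projections, a central limit theorem, and a corrected estimator. Their model is Gaussian, and each $\Sigma_r$ is a multiple of the identity plus boundedly many bounded spikes.

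Fan, Sun and Wang \cite{FSW21} extended the first-order limits, without rates, to Gaussian noise with general covariances. They left three problems open: spikes that grow in number or size, non-Gaussian noise, and estimation of the spikes when the noise is not isotropic. Later work treats resolvent approximations \cite{Dei26}, parametric estimation of the spectra \cite{JWX26}, and nonparametric shrinkage under Frobenius loss \cite{XJ26}. To our knowledge, \cite{FJS18,FSW21} remain the strongest results on outliers in these models. We address all three problems.

\medskip
\noindent{\bf Outliers.} Section \ref{sec:outliers} allows general noise, non-Gaussian effects, and $L\le n^{1-c}$ spikes of any size. The main result, Theorem \ref{thm:loc}, traps the outliers between the predictions obtained by adding $\pm n^\eps\sqrt{L/n}\,(\Id+\sum_r\Sigma_r)$ to the surrogate. We also obtain eigenvector projections and a central limit theorem. For general noise, the rate and the limit law are new even for one bounded spike and Gaussian data.

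\medskip
\noindent{\bf Estimation.} Section \ref{sec:est} gives an estimator of the spikes of $\Sigma_1$ computed from the data and the design alone. It has the same accuracy for every spike above an explicit threshold. By comparison, \cite[Theorem 4.2]{FJS18} assumes isotropic noise and guarantees recovery above an unspecified constant.

\medskip
\noindent{\bf Optimality of the threshold.} Section \ref{sec:iso} proves a matching impossibility result for a class of isotropic Gaussian models. This class includes the twin design whenever $p<n/2$.

\medskip
Like \cite{FJS18,FSW21}, we consider only outliers at a fixed positive distance from the bulk. The critical window at a spectral edge is not treated.

Section \ref{sec:proofs} and Appendix \ref{app} contain the proofs. They belong to the perturbative tradition of \cite{Pau07,BGN11}. For a single sample covariance matrix, large spikes are treated in \cite{BKYY16} and many diverging spikes in \cite{CHP20}, while \cite{DY21,WQ26} treat separable covariances. Perturbations of growing rank are studied for other ensembles in \cite{Hua18,Shm26}. The second of these transfers a resolvent estimate on a subspace to outliers by counting eigenvalues, as we do. Our version of this step, Proposition \ref{prop:red}, replaces a linearization of $\hS$ exactly by a deterministic matrix plus a small error. The bound on this error does not involve the size of the spikes. The probabilistic inputs are the local law of \cite{EKS19} and the matrix Efron--Stein inequality of \cite{PMT16}.

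\subsection*{Notational conventions}
We write $X'$ for the transpose, $\|X\|$ and $\|X\|_{\rm HS}$ for the operator and Hilbert--Schmidt norms, and $\rho(X)$ for the spectral radius. For symmetric $X$, $\lambda_i(X)$ is the $i^{\text{th}}$ largest eigenvalue, and $\npos(X)$ and $\nneg(X)$ count the positive and negative eigenvalues. The open $\delta$-neighborhood of $S\subset\R$ is $S_\delta$. We set $\br{x}=1+|x|$ and $x\vee y=\max(x,y)$.

For a matrix with $k\times k$ blocks, $\Tr_r$ is the trace of block $(r,r)$ and $\|\cdot\|_{rs}$ is the Hilbert--Schmidt norm of block $(r,s)$. For $a\in\C^k$ we put $a\cdot\Sigma=\sum_ra_r\Sigma_r$ and $[a]=\diag(a_1\Id,\ldots,a_k\Id)$, with block sizes given by the context.

An event holds \emph{with high probability} if, for each $D>0$, its probability exceeds $1-n^{-D}$ for $n\ge n_0$. Here $n_0$ depends only on $D$, on fixed parameters such as $\delta$ and $\eps$, and on the constants in our assumptions. We write $\xi\prec\zeta$ or $\xi=O_\prec(\zeta)$ if $|\xi|\le n^{\eps'}\zeta$ with high probability for each fixed $\eps'>0$. Constants $C,c>0$ may depend on $\delta$, but never on the spikes.

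\section{Model}\label{sec:model}

The observations $Y\in\R^{n\times p}$ follow the model
\[
Y=X\beta+U_1\alpha_1+\ldots+U_k\alpha_k,\qquad \alpha_r=\Xi_rA_r .
\]
The designs $X$ and $U_r\in\R^{n\times m_r}$ are known. The matrix $\Xi_r\in\R^{m_r\times d_r}$ is random with standardized entries, and $A_r\in\R^{d_r\times p}$ is deterministic. Thus the rows of $\alpha_r$ have covariance $\Sigma_r=A_r'A_r$. We consider estimators $\hS=Y'BY$. Put $M=\sum_rm_r$ and $d=\sum_rd_r$, and stack $A_1,\ldots,A_k$ into $A\in\R^{d\times p}$.

\begin{assumption}\label{as:main}
The number $k$ is fixed, and there are constants $C,c,C_1,C_2,\ldots>0$ for which the following hold.
\begin{enumerate}[(a)]
\item (Dimensions) $cn<p<Cn$ and $m_r,d_r<Cn$.
\item (Design) $\|U_r\|<C$, $B=B'$, $BX=0$, and $\|B\|<C/n$.
\item (Effects) The entries of $\Xi_1,\ldots,\Xi_k$ are independent, with mean 0, variance 1, and $q^{\text{th}}$ absolute moment at most $C_q$ for every $q$.
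\item (Spikes) There is a matrix $\oA\in\R^{d\times p}$ with $\|\oA\|<C$ and $\operatorname{rank}(A-\oA)\le L$, where $1\le L\le n^{1-c}$.
\end{enumerate}
\end{assumption}

No bound is placed on $\|A\|$. We call $\oS_r=\oA_r'\oA_r$ the noise covariances. They need not commute, and $\Sigma_r-\oS_r$ may be indefinite. The model of \cite{FJS18} has $A_r=\Sigma_r^{1/2}$ and $\oA_r=\sigma_r\Id$. In that of \cite{FSW21}, $A_r$ consists of the signal vectors stacked above $\oS_r^{1/2}$, and $\oA_r$ has zeros in place of the signal vectors.

Define
\[
K_r=U_rU_r',\qquad U=(U_1,\ldots,U_k),\qquad F=nU'BU,\qquad Z=n^{-1/2}\diag(\Xi_1,\ldots,\Xi_k).
\]
Then $\hS=A'Z'FZA$ and $\E\hS=\sum_r\Tr(BK_r)\Sigma_r$. We write $\alpha\sim i$ if position $(\alpha,i)$ lies in a diagonal block of $Z$, and $\kappa_l^{\alpha i}$ for the $l^{\text{th}}$ cumulant of $\sqrt nZ_{\alpha i}$. The bulk law comes from \cite[Theorem 1.2]{FJ19}, which we state in our normalization.

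\begin{theorem}[\cite{FJ19}]\label{thm:FJ}
For $z\in\C^+$, there are unique $a_r\in\C^+\cup\{0\}$ and $t_r$ with $\operatorname{Im}t_r\le0$ such that
\begin{equation}\label{eq:fixed}
a_r=-n^{-1}\Tr\oS_r\oT^{-1},\qquad t_r=n^{-1}\Tr_r\tF,\qquad r=1,\ldots,k,
\end{equation}
where $\oT=z\Id-t\cdot\oS$ and $\tF=(\Id+F[a])^{-1}F$. The function $-p^{-1}\Tr\oT(z)^{-1}$ is the Stieltjes transform of a probability law $\mu_0$.
\end{theorem}

The derivatives of the two maps in (\ref{eq:fixed}) are, up to sign, the $k\times k$ matrices with nonnegative entries
\begin{equation}\label{eq:AB}
\sA_{rs}=n^{-1}\Tr\big(\oS_r\oT^{-1}\oS_s\oT^{-1}\big),\qquad \sB_{rs}=n^{-1}\|\tF\|_{rs}^2,
\end{equation}
which we use only at real arguments. The next result is proved in Appendix \ref{app:free}. Versions of part (a) appear in \cite{FSW21,XJ26}.

\begin{proposition}\label{prop:det}
Under Assumption \ref{as:main}, $\supp(\mu_0)\subset[-C,C]$, and the following hold.
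\begin{enumerate}[(a)]
\item The solution of (\ref{eq:fixed}) extends to $\C\setminus\supp(\mu_0)$. Each $a_r$ is the Stieltjes transform of a positive measure on $\supp(\mu_0)$ of mass at most $C$. Moreover
\begin{equation}\label{eq:t}
t_r(z)=\Tr BK_r+\int\frac{\varrho_r(dx)}{z-x}
\end{equation}
for a positive measure $\varrho_r$ on $\supp(\mu_0)$ of mass $c_r=\sum_s\|U_r'BU_s\|_{\rm HS}^2\Tr\oS_s\le C$.
\item For $\lambda\in\R\setminus\supp(\mu_0)_\delta$, we have $\|\oT(\lambda)^{-1}\|\le C/\br\lambda$, $\|\tF(\lambda)\|\le C$, and $\rho(\sA\sB)\le1-c$.
\end{enumerate}
\end{proposition}

\section{Outlier eigenvalues and eigenvectors}\label{sec:outliers}

Fix $\delta\in(0,1)$ and $\eps\in(0,c/2)$, with $c$ as in Assumption \ref{as:main}(d). Set
\[
\psi=n^\eps\sqrt{L/n},\qquad \Omega=\Id+\Sigma_1+\ldots+\Sigma_k,\qquad \theta=\|\Omega\|,\qquad T(z)=z\Id-t(z)\cdot\Sigma .
\]
Let $\Lambda_0$ be the multiset that contains each $\lambda\in\R\setminus\supp(\mu_0)$ with multiplicity $\dim\ker T(\lambda)$. These are the outlier predictions of \cite{FSW21}, and also those of \cite{FJS18} with $p$ in place of their $p-L$. By (\ref{eq:t}),
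\begin{equation}\label{eq:dT}
\partial_xT(x)=\Id+\sum_r|\partial_xt_r(x)|\,\Sigma_r\succeq\Id\qquad\text{for }x\in\R\setminus\supp(\mu_0).
\end{equation}
For such $x$, define the integer
\[
j(x)=\npos\begin{pmatrix}-[a(x)]&-\Id\\-\Id&F\end{pmatrix}-M .
\]
This matrix is invertible, so $j$ is constant on each gap of $\supp(\mu_0)$. Since $a(x)\to0$ at infinity, $j=0$ above and below the support.

\begin{theorem}[Outlier locations]\label{thm:loc}
Under Assumption \ref{as:main}, the following hold with high probability.
\begin{enumerate}[(a)]
\item For all $x\in\R\setminus\supp(\mu_0)_\delta$,
\[
\nneg\big(T(x)+\psi\Omega\big)\le\npos(\hS-x\Id)-j(x)\le\nneg\big(T(x)-\psi\Omega\big).
\]
\item There is an order-preserving matching between sub-multisets of $\Lambda_0$ and $\spec(\hS)$ that covers all elements of both outside $\supp(\mu_0)_{\delta+\psi\theta}$, and whose pairs satisfy
\[
|\hat\lambda-\lambda|\le\psi\theta .
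\]
\item If $\min_rc_r\ge\delta$, there is also such a matching that covers all elements outside $\supp(\mu_0)_{2\delta}$ of modulus at most $1/\psi$, and whose pairs satisfy
\[
|\hat\lambda-\lambda|\le\psi\br\lambda^2 .
\]
\end{enumerate}
\end{theorem}

Above the bulk, (a) places $\lambda_i(\hS)$ between the solutions of the two equations $x=\lambda_i(t(x)\cdot\Sigma\pm\psi\Omega)$. For bounded $L$ and $\theta$, (b) gives the rate of \cite[Theorem 3.2]{FJS18} in a model that contains that of \cite[Theorem 2.5]{FSW21}. Part (c) does not involve $\theta$. Thus a bounded outlier is predicted to accuracy $O(\psi)$, however large the other spikes may be.

Next consider one point $\lambda\in\Lambda_0\setminus\supp(\mu_0)_\delta$. Let $g$ be the smaller of $\br\lambda$ and the distance from $\lambda$ to the other values in $\Lambda_0$. Define
\[
W=\partial_\lambda T(\lambda),\qquad \Omega_\lambda=\Omega+|\lambda|\Id,\qquad \omega=\|W^{-1/2}\Omega_\lambda W^{-1/2}\| .
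\]
By (\ref{eq:t}) and (\ref{eq:dT}), $c\br\lambda\le\omega\le C\theta$. If $\min_rc_r\ge\delta$, then also $\omega\le C\br\lambda^2$.

\begin{theorem}[Eigenvector projections]\label{thm:vec}
Suppose Assumption \ref{as:main} holds and $\psi\omega\le g$. Let the $m$ columns of $V$ be a basis of $\ker T(\lambda)$. Let the columns of $\widehat V$ be orthonormal eigenvectors for the $m$ eigenvalues of $\hS$ nearest to $\lambda$. For any deterministic orthogonal projection $P$ of rank at most $L$, with high probability,
\[
\big\|P\big(\widehat V\widehat V'-V(V'WV)^{-1}V'\big)P\big\|\le\psi\omega/g .
\]
\end{theorem}

For a unit vector $v\in\R^p$, put $y_r=v'\Sigma_rv$ and
\begin{equation}\label{eq:var}
\varsigma^2=2\,y'\sB(\Id-\sA\sB)^{-1}y+\frac1n\sum_{\alpha\sim i}\kappa_4^{\alpha i}\,\tF_{\alpha\alpha}^2\,(Av)_i^4 .
\end{equation}
This is nonnegative because $\kappa_4^{\alpha i}\ge-2$ and $\sA,\sB$ have nonnegative entries.

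\begin{theorem}[Gaussian fluctuations]\label{thm:clt}
Suppose Assumption \ref{as:main} holds and $\ker T(\lambda)$ is spanned by a unit vector $v$. Evaluate (\ref{eq:var}) at $\lambda$, and set $\nu=\varsigma^2/(n(v'Wv)^2)$. If $\varsigma\ge\delta\,v'\Omega v$ and $\psi^2\omega^2\le g\,\nu^{1/2}$, then the eigenvalue $\hat\lambda$ of $\hS$ nearest to $\lambda$ satisfies
\[
\nu^{-1/2}(\hat\lambda-\lambda)\to\mathcal N(0,1).
\]
\end{theorem}

\begin{remark*}
Suppose $\theta\le C$, $g\ge c$, $\Sigma_r\succeq\oS_r$, and $\kappa_4^{\alpha i}\ge0$, as in \cite[Theorem 3.4]{FJS18}. Since $\lambda=\sum_rt_ry_r$, we have
\[
c\le\|\oT(\lambda)v\|\le\sum_r|t_r|\big(y_r+Cy_r^{1/2}\big).
\]
Together with $\sB_{rr}\ge ct_r^2$, this gives $\varsigma^2\ge c\sum_rt_r^2y_r^2\ge c$. After decreasing $\delta$, Theorem \ref{thm:clt} therefore applies whenever $L\le n^{1/2-3\eps}$.
\end{remark*}

Two examples show that the rates in Theorem \ref{thm:loc}(b,c) are sharp up to the factor $n^\eps$.

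\begin{example}
Take Gaussian data with $k=1$, $U_1=\Id$, $B=\Id/n$ and $\oA=0$. Let $\Sigma_1$ be $\mu\ge1$ times a projection of rank $L$. Then $\theta=1+\mu$, and $\Lambda_0$ consists of $L$ copies of $\mu$. The outliers are the eigenvalues of $\mu S$ for an $L\times L$ Wishart matrix $S$ with $\E\|S-\Id\|_{\rm HS}^2=L(L+1)/n$. Their root mean square error is $\mu\sqrt{(L+1)/n}$.
\end{example}

\begin{example}
In the Gaussian twin design, let $\hS$ be the MANOVA estimate of $\Sigma_1$. Take $\Sigma_1=0$ and $\Sigma_2=\Id+\mu vv'$ with $\mu\to\infty$. Then $t_2(x)\sim c_2/x$ at infinity, with $c_2\asymp1$. So $\Lambda_0$ contains the aliased pair $\lambda\sim\pm\sqrt{c_2\mu}$ found in \cite{FJS18}. Here $g\asymp\sqrt\mu$, $v'Wv\to2$, and $\omega\asymp\varsigma\asymp\mu$. Theorem \ref{thm:clt} applies for all $\mu\le n^{1-5\eps}$, and gives fluctuations of exact order $\lambda^2/\sqrt n$.
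\end{example}

\section{Estimation of principal components under unknown noise}\label{sec:est}

We now estimate the eigenvalues $\mu_i=\lambda_i(\Sigma_1)$. The only further condition is that all components have unbiased estimators of the usual size, as they do in the twin design.

\begin{assumption}\label{as:est}
There are matrices $B_1,\ldots,B_k$, each satisfying Assumption \ref{as:main}(b), with $\Tr B_rK_s=\mathbf 1\{r=s\}$. We set $B=B_1$.
\end{assumption}

Express $Y$, $U_r$ and $B_r$ in an orthonormal basis of $\operatorname{col}(X)^\perp$. This removes the fixed effects and changes neither $F$ nor $\Tr B_rK_s$. Write $nB=QJQ$, where $Q=|nB|^{1/2}$ and $J=\operatorname{sign}(B)$, with the convention $\operatorname{sign}(0)=1$. For $w>0$ and $b\in\R^k$, define
\[
S(w,b)=\frac{YY'}{nw}+\sum_rb_rK_r,\qquad \cM(w,b)=J-QS(w,b)Q .
\]

We borrow from \cite{FJS18} the aim of altering $B$ until the surrogate involves $\Sigma_1$ alone, but we use a nonlinear family of alterations. Let $B(b)=B(\Id-n\sum_rb_rK_rB)^{-1}$. When this is defined, $\cM(w,b)$ is singular exactly when $w$ is an eigenvalue of $Y'B(b)Y$. For this estimator, the equations (\ref{eq:fixed}) at $z=w$ are solved by $t=e_1=(1,0,\ldots,0)$ if $b$ equals
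\[
a^*(w)=\Big(n^{-1}\Tr\oS_r(\oS_1-w\Id)^{-1}\Big)_{r=1}^k .
\]
Hence only $k$ numbers need to be learned about the noise at each $w$. That traces of this kind are accessible from the data is also used, inside the bulk, in \cite{XJ26}.

We find $a^*(w)$ as an approximate zero of an observable function. Cap the singular values of $Y$ at $\sqrt{n\log n}$, and define $\widetilde S$ and $\widetilde\cM$ from the capped matrix. Form $\widetilde\cM^\dagger$ by inverting the eigenvalues of $\widetilde\cM$ of modulus at least $1/\log n$ and replacing the others by 0. Set
\[
\hat h_r(w,b)=\Tr B_r\big(\widetilde S+\widetilde SQ\widetilde\cM^\dagger Q\widetilde S\big),\qquad r=1,\ldots,k .
\]

\begin{algo}\leavevmode
\begin{enumerate}[1.]
\item Set $w_0=\infty$ and $\hat b_0=0$. For $l=1,\ldots,\lceil n\log n\rceil$, set $w_l=n/l$, and let $\hat b_l$ minimize $\|\hat h(w_l,b)\|$ over $b\in n^{-1}\mathbb Z^k$ with $\|b-\hat b_{l-1}\|\le1/\log n$.
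\item Define $\hat b(w)$ from these values by linear interpolation in $1/w$.
\item With the convention $\sup\emptyset=0$, return
\[
\hat\mu_i=\sup\big\{w\ge1/\log n:\ \nneg\cM(w,\hat b(w))\ge\nneg(J)+i\big\}.
\]
\item If $\hat\mu_i>1/\log n$, then $\cM(\hat\mu_i,\hat b(\hat\mu_i))$ has a null vector $\xi\neq0$ by continuity. Return $\hat v_i=Y'Q\xi$.
\end{enumerate}
\end{algo}

The procedure uses neither $L$ nor $\oS_1,\ldots,\oS_k$. For a sample covariance matrix, it is a variant of the estimators of \cite{Mes08,BD12}.

For the rest of this section, evaluate (\ref{eq:AB}) and (\ref{eq:var}) with $\oT=w\Id-\oS_1$ and $\tF=F$. Define the threshold
\[
w_\delta=\inf\big\{x\ge\|\oS_1\|+\delta:\ \rho(\sA(w)\sB)\le1-\delta\text{ for all }w\ge x\big\}\le C .
\]
For a sample covariance matrix, $\rho(\sA(w)\sB)<1$ is the classical condition for a spike $w$ to produce an outlier \cite{BBP05,BY12}.

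\begin{theorem}[Spike estimation]\label{thm:est}
Suppose Assumptions \ref{as:main} and \ref{as:est} hold.
\begin{enumerate}[(a)]
\item With high probability, for all $i=1,\ldots,p$,
\[
\lambda_i(\Sigma_1-\psi\Omega)\vee w_\delta\ \le\ \hat\mu_i\vee w_\delta\ \le\ \lambda_i(\Sigma_1+\psi\Omega)\vee w_\delta .
\]
In particular, $|\hat\mu_i\vee w_\delta-\mu_i\vee w_\delta|\le\psi(1+\mu_i+\sum_{r\ge2}\|\Sigma_r\|)$.
\item Let $\mu_i\ge w_\delta+\delta$ be simple, with unit eigenvector $v$. Let $g$ be the smaller of $\br{\mu_i}$ and $\min_{l\neq i}|\mu_l-\mu_i|$, and suppose $\psi\theta\le g$. Let $P$ be a deterministic orthogonal projection of rank at most $L$ with $Pv=v$. With high probability, for one choice of sign,
\[
\big\|P\hat v_i/\|P\hat v_i\|\pm v\big\|\le\psi\theta/g .
\]
\item In the setting of (b), evaluate $\varsigma$ at $w=\mu_i$. If $\varsigma\ge\delta\,v'\Omega v$ and $\psi^2\theta^2\le g\varsigma/\sqrt n$, then $\sqrt n(\hat\mu_i-\mu_i)/\varsigma\to\mathcal N(0,1)$.
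\end{enumerate}
\end{theorem}

Part (b) says that $\hat v_i$ is not tilted away from $v$ toward any prescribed directions, such as the spikes of the other components. We make no claim about the accuracy of outputs below $w_\delta$.

\section{Isotropic noise and balanced designs}\label{sec:iso}

Let $\oS_r=\sigma_r^2\Id$, and suppose that $K_\sigma=\sum_r\sigma_r^2K_r\succeq c\Id$ after the fixed effects are removed. Define $\cI\in\R^{k\times k}$ and $\vartheta\in\R^k$ by
\[
\cI_{rs}=\Tr K_\sigma^{-1}K_rK_\sigma^{-1}K_s,\qquad \vartheta=\sqrt{p/(\cI^{-1})_{11}}\;\cI^{-1}e_1 .
\]
We show that $\sigma_1^2+\vartheta_1$ is the threshold for estimating a spike of $\Sigma_1$. The lower bound uses the second moment method, as in \cite{PWBM18} for independent samples, with spikes in the other components chosen to hide the spike in $\Sigma_1$.

\begin{theorem}[Sharp threshold]\label{thm:sharp}
Suppose Assumptions \ref{as:main} and \ref{as:est} hold, with noise as above. Then $\vartheta_1\asymp1$, and the following hold.
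\begin{enumerate}[(a)]
\item The MINQUE matrix $B=\sum_r(\cI^{-1})_{1r}K_\sigma^{-1}K_rK_\sigma^{-1}$ of \cite{Rao72} is a valid choice of $B_1$. For it,
\[
w_\delta=\sigma_1^2+\big(\delta\vee\vartheta_1(1-\delta)^{-1/2}\big).
\]
\item Suppose $\vartheta_r\ge-\sigma_r^2$ for all $r$ and $\sum_r\vartheta_rK_r\preceq K_\sigma$. Fix $\tau\in(0,1)$. Let $\P_v$ be the Gaussian law of the data, without fixed effects, when $\Sigma_r=\sigma_r^2\Id+\tau\vartheta_rvv'$. Let $\bar\P$ be its average over uniform unit vectors $v$. If a statistic satisfies $\hat\mu-\sigma_1^2\to0$ in probability under the unspiked law $\P_0$, then it does so under $\bar\P$, where $\mu_1=\sigma_1^2+\tau\vartheta_1$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $x\in\R^k$ and $K=\sum_rx_rK_r$, we have $\|x\|^2=\Tr K\sum_rx_rB_r\le Cn^{-1/2}\|x\|\|K\|_{\rm HS}$. Hence $x'\cI x\asymp\|K\|_{\rm HS}^2\asymp n\|x\|^2$. This gives $\vartheta_1\asymp1$ and $\|B\|\le C/n$, and $\Tr BK_s=\mathbf 1\{s=1\}$ by definition. Now $\sA_{rs}=(p/n)\sigma_r^2\sigma_s^2/(w-\sigma_1^2)^2$ has rank one, and $\sB_{rs}=n\Tr BK_rBK_s$. Therefore
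\[
\rho(\sA\sB)=\frac{p\Tr(BK_\sigma)^2}{(w-\sigma_1^2)^2}=\frac{\vartheta_1^2}{(w-\sigma_1^2)^2},
\]
which proves (a).

For (b), put $E=\tau K_\sigma^{-1/2}(\sum_r\vartheta_rK_r)K_\sigma^{-1/2}$. Then $\|E\|\le\tau$ and $\Tr E^2=\tau^2\vartheta'\cI\vartheta=\tau^2p$. Under $\P_v$, the matrix $K_\sigma^{-1/2}Y$ has covariance $\Id+E\otimes vv'$. A Gaussian integral gives, for $x=u'v$,
\[
\E_0\Big[\frac{d\P_u}{d\P_0}\frac{d\P_v}{d\P_0}\Big]=\det(\Id-x^2E^2)^{-1/2}\le(1-x^2)^{-\tau^2p/2}.
\]
The last step uses $1-x^2e^2\ge(1-x^2)^{e^2}$ for each eigenvalue $e$ of $E$. The density of $x$ is at most $C\sqrt p\,(1-x^2)^{(p-3)/2}$, so $\E_0(d\bar\P/d\P_0)^2$ is bounded. By Cauchy--Schwarz, events of vanishing $\P_0$-probability have vanishing $\bar\P$-probability.
\end{proof}

\begin{example}
Consider (\ref{eq:twin}) with $I=n/2$ pairs. Let $\pi_1$ and $\pi_2$ project onto the between-pair and within-pair contrasts, so that $K_1=2\pi_1$ and $K_2=\pi_1+\pi_2$. The matrix in (a) is the only unbiased one in the span of $\pi_1,\pi_2$. It is therefore the MANOVA matrix $\frac12(\pi_1/(I-1)-\pi_2/I)$, which does not involve the noise levels, and
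\[
\vartheta_1^2=\frac p4\left(\frac{(2\sigma_1^2+\sigma_2^2)^2}{I-1}+\frac{\sigma_2^4}{I}\right).
\]
Write $E/\tau=x_1\pi_1+x_2\pi_2$. Then $(I-1)x_1^2+Ix_2^2=p$ and $\vartheta_2=x_2\sigma_2^2$, so the conditions of (b) hold whenever $p\le I-1$. In this range, Algorithm 1 attains the best possible threshold, even among estimators that know $\sigma_1^2$ and $\sigma_2^2$.
\end{example}

\section{Proofs}\label{sec:proofs}

Section \ref{sub:red} reduces both $\hS$ and $\cM$ to small perturbations of deterministic matrices. Section \ref{sub:first} then proves Theorems \ref{thm:loc} and \ref{thm:vec}, Section \ref{sub:clt} proves Theorem \ref{thm:clt}, and Section \ref{sub:est} proves Theorem \ref{thm:est}. Throughout, $\psi_0=\sqrt{L/n}$.

We use a linearization in the spirit of \cite{HT05,And13}. For $z\in\C$, $\gamma\in(0,1]$ and $a,b,t\in\C^k$, define on $\C^p\oplus\C^d\oplus\C^d\oplus\C^M\oplus\C^M$ the matrices
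\[
H(A)=\begin{pmatrix}-\gamma^2z\Id&\gamma A'&0&0&0\\ \gamma A&0&-\Id&0&0\\0&-\Id&0&Z'&0\\0&0&Z&[b]&-\Id\\0&0&0&-\Id&F\end{pmatrix},
\]
\[
\bH(A)=\begin{pmatrix}-\gamma^2z\Id&\gamma A'&0\\ \gamma A&0&-\Id\\0&-\Id&[t]\end{pmatrix}\oplus\begin{pmatrix}[b-a]&-\Id\\-\Id&F\end{pmatrix}.
\]
Numerical subscripts refer to these five blocks. When $b=0$, the submatrix of $H(A)$ on blocks 2--5 is invertible for all $Z$ and $F$, by back-substitution. It has $d+M$ positive eigenvalues, since this is so at $Z=F=0$. Its Schur complement is $\gamma^2(\hS-z\Id)$. Hence, for $b=0$,
\begin{equation}\label{eq:lin}
(H(A)^{-1})_{11}=\gamma^{-2}(\hS-z\Id)^{-1},\qquad \npos H(A)=d+M+\npos(\hS-z\Id)\quad(z\in\R).
\end{equation}
Similarly, with $\oT=z\Id-t\cdot\oS$, the inverse $\Pi=\bH(\oA)^{-1}$ has blocks
\begin{equation}\label{eq:Pi}
\Pi_{11}=-\gamma^{-2}\oT^{-1},\qquad \Pi_{33}=-\oA\oT^{-1}\oA',\qquad \Pi_{44}=-(\Id+F[a-b])^{-1}F .
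\end{equation}

Let $\cZ$ be the part of $H(A)$ that contains $Z$ and $Z'$. Define
\[
\cS[R]=0\oplus0\oplus\big[(n^{-1}\Tr_rR_{44})_r\big]\oplus\big[(n^{-1}\Tr_rR_{33})_r\big]\oplus0 .
\]
Consider any deterministic real symmetric matrix $\bH$ with no entries linking blocks 1--3 to blocks 4--5, and let $\Pi=\bH^{-1}$. We call $\bH$ \emph{stable} if
\[
\|\bH\|+\|\Pi\|\le C,\qquad \rho(\sA\sB)\le1-c,\qquad\text{where}\quad\sA_{rs}=n^{-1}\|\Pi_{33}\|_{rs}^2,\quad\sB_{rs}=n^{-1}\|\Pi_{44}\|_{rs}^2 .
\]
By (\ref{eq:Pi}), this notation agrees with (\ref{eq:AB}). Stability implies $\|(\Id-\sA\sB)^{-1}\|\le C$. It is preserved, with new constants, by sufficiently small perturbations of the same block form, because $\rho$ is uniformly continuous on bounded sets of $k\times k$ matrices.

Let $P_s$ project onto the $s^{\text{th}}$ part of block 4, and put
\[
\cX_s=0\oplus0\oplus[\sB(\Id-\sA\sB)^{-1}e_s]\oplus[(\Id-\sA\sB)^{-1}e_s]\oplus0 .
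\]
The next two lemmas are proved in Appendix \ref{app}.

\begin{lemma}\label{lem:law}
Let $\bH$ be stable, $H=\bH+\cS[\Pi]+\cZ$, and $G=H^{-1}$. Let the unit vectors $x,y$, the matrix $R$, and the orthogonal projection $\cP$ of rank at most $3L$ be deterministic.
\begin{enumerate}[(a)]
\item With high probability, $\|Z\|+\|G\|\le C$ and $\npos H=\npos\bH$.
\item $x'(G-\Pi)y\prec n^{-1/2}$ and $\Tr R(G-\Pi)\prec\|R\|$.
\item $x'(GP_sG-\Pi\cX_s\Pi)y\prec n^{-1/4}$.
\item $\|\cP(G-\Pi)\cP\|\prec\psi_0$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:clt}
In the same setting, let $x$ be deterministic and supported on blocks 1--3, with $\|x\|\le C$. Let $u$ be block 3 of $\Pi x$, and let $y_r$ be the squared norm of the $r^{\text{th}}$ part of $u$. Then $\xi=\sqrt n\,x'(G-\Pi)x$ satisfies $\E e^{\mathrm is\xi}-e^{-s^2\varsigma^2/2}\to0$ for each $s\in\R$, locally uniformly, where
\[
\varsigma^2=2\,y'\sB(\Id-\sA\sB)^{-1}y+n^{-1}\sum_{\alpha\sim i}\kappa_4^{\alpha i}(\Pi_{44})_{\alpha\alpha}^2u_i^4 .
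\]
\end{lemma}

\subsection{Reduction to the surrogate}\label{sub:red}

We apply these lemmas in two settings, each with a domain $\mathcal D\subset\R$.
\begin{enumerate}[(I)]
\item $b=0$, $(a,t)$ solves (\ref{eq:fixed}), and $\mathcal D=\R\setminus\supp(\mu_0)_\delta$.
\item Assumption \ref{as:est} holds, $a=b=a^*(z)$, $t=e_1$, and $\mathcal D=[w_\delta,\infty)$. Here we put $T(z)=z\Id-\Sigma_1$ and $j=0$.
\end{enumerate}
Given $\lambda\in\mathcal D$, we take $\gamma=\br\lambda^{-1/2}$ and let $z$ range over the disc $|z-\lambda|\le c_0\br\lambda$, for a small constant $c_0$. Write $H=H(\oA)$, $\bH=\bH(\oA)$, $G=H^{-1}$ and $\Pi=\bH^{-1}$.

In both settings, (\ref{eq:Pi}) gives $n^{-1}\Tr_r\Pi_{33}=a_r$ and $n^{-1}\Tr_r\Pi_{44}=-t_r$. Therefore $H=\bH+\cS[\Pi]+\cZ$. At $z=\lambda$, the matrix $\bH$ is stable, by Proposition \ref{prop:det}(b) in (I) and by the definition of $w_\delta$ in (II). The parameters $\gamma^2z,a,b,t$ are analytic on the disc and vary by at most $Cc_0$ there. So $\|\Pi\|\le C$ on the disc, and $\bH$ is stable at each of its real points.

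For a $p\times p$ matrix, write $\|\cE\|_\lambda=\|\Omega_\lambda^{-1/2}\cE\Omega_\lambda^{-1/2}\|$.

\begin{proposition}\label{prop:red}
Fix either setting, a deterministic orthogonal projection $P$ on $\R^p$ of rank at most $L$, and $\eps'\in(0,\eps)$. Put $\eta=n^{\eps'}\psi_0$. With high probability, the following holds for all $\lambda\in\mathcal D$. There is an analytic matrix function $\cE(z)$ on $|z-\lambda|\le3\br\lambda/\log n$, real symmetric for real $z$, with $\|\cE(z)\|_\lambda\le\eta$, such that $\hT=T-\cE$ has these properties.
\begin{enumerate}[(a)]
\item For real $z$, $\npos H(A)=d+M+j+\nneg\hT$.
\item There is a linear bijection $\zeta\mapsto u$ from $\ker H(A)$ to $\ker\hT$ with $P\zeta_1=Pu$. When these kernels are trivial, $P(H(A)^{-1})_{11}P=-\gamma^{-2}P\hT^{-1}P$.
\item If $T(\lambda)v=0$, then at $z=\lambda$ the vector $x=\bH\,(v/\gamma,[t]Av,Av,0,0)$ satisfies
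\[
v'\cE(\lambda)v=-x'(G-\Pi)x+O(\eta^2\,v'\Omega_\lambda v).
\]
\item Suppose $z$ is real, and $b$ is replaced in $H(A)$ by any real $\tilde b$ with $\|\tilde b-b\|\le c$. Then (a) and (b) still hold after $\cE$ is changed by a symmetric matrix of $\|\cdot\|_\lambda$-norm at most $C\|\tilde b-b\|$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $E=H(A)-H=\bH(A)-\bH$. Let $\cP$ project onto the span of the ranges of $P$ and $(A-\oA)'$ in block 1 and the range of $A-\oA$ in block 2. Then $\cP$ has rank at most $3L$, and $E=\cP E\cP$. Put $\Delta=\cP(G-\Pi)\cP$.

\emph{Step 1: a uniform bound on $\Delta$.} For real $z$, the matrices $H$ and $\bH$ are Lipschitz functions of the bounded vector $(\gamma,\gamma^2z,a,b,t)\in\R^{3k+2}$. Apply Lemma \ref{lem:law}(a,d) on an $n^{-1}$-net of the values of this vector. With high probability, for all $\lambda\in\mathcal D$ and all real $z$ in the disc of radius $c_0\br\lambda$,
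\[
\|G\|\le C,\qquad\npos H=\npos\bH,\qquad\|\Delta\|\le n^{\eps'/2}\psi_0 .
\]
After decreasing $c_0$, a Neumann series about $z=\lambda$ gives $\|\Delta\|\le C$ on the whole disc. The function $\log\|\Delta(z)\|$ is subharmonic. In either half-disc, the semicircle has harmonic measure at most $C/\log n$ as seen from any $z$ with $|z-\lambda|\le3\br\lambda/\log n$. Since $\psi_0\ge n^{-1/2}$, at such points
\[
\|\Delta(z)\|\le C(n^{\eps'/2}\psi_0)^{1-C/\log n}\le Cn^{\eps'/2}\psi_0 .
\]
The rest of the proof is deterministic.

\emph{Step 2: an exact replacement.} Define $H_*=(\Pi+\Delta)^{-1}=\bH+\Upsilon$. Then
\begin{equation}\label{eq:Ups}
\Upsilon=-\bH\Delta\bH+O(\|\Delta\|^2),\qquad \cP H_*^{-1}\cP=\cP H^{-1}\cP .
\end{equation}
Suppose $(H+E)\zeta=f$, with $f$ in the range of $\cP$. Then $H\zeta=f-E\zeta$ is in that range too. So $\zeta_*=H_*^{-1}H\zeta$ satisfies $\cP\zeta_*=\cP\zeta$, and hence $(H_*+E)\zeta_*=f$. The roles of $H$ and $H_*$ may be exchanged. Thus the kernels of $H+E$ and $H_*+E$ are in a bijection that preserves $\cP\zeta$. When they are trivial, the two inverses have the same compression by $\cP$.

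For real $z$, write $E=OE_0O'$ with $O'O=\Id$ and $E_0$ invertible. The two Schur complements of $\left(\begin{smallmatrix}H&O\\O'&-E_0^{-1}\end{smallmatrix}\right)$ give
\[
\npos(H+E)-\npos H=\npos(-E_0^{-1}-O'H^{-1}O)-\npos(-E_0^{-1}).
\]
The right side is unchanged when $H$ is replaced by $H_*$. Also $\npos H_*=\npos\bH=\npos H$. Hence $\npos(H+E)=\npos(H_*+E)$.

\emph{Step 3: elimination of blocks 2--5.} Let $\iota v=(v/\gamma,[t]Av,Av,0,0)$, and let $\jmath$ be the inclusion of blocks 2--5. Then $\|\iota\Omega_\lambda^{-1/2}\|\le C$, because $\Omega_\lambda=\gamma^{-2}\Id+A'A$. Direct multiplication gives
\begin{equation}\label{eq:iota}
\bH(A)\iota v=(-\gamma Tv,0,0,0,0).
\end{equation}
So congruence by $(\iota,\jmath)$ turns $\bH(A)$ into $(-T)\oplus\Gamma$, where $\Gamma=\jmath'\bH\jmath$. The matrix $\Gamma$ does not involve $A$, has a bounded inverse, and has $d+M+j$ positive eigenvalues for real $z$. Apply the same congruence to $H_*+E=\bH(A)+\Upsilon$. The Schur complement of its lower block is $-T+\cE$, where
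\[
\cE=\iota'\big(\Upsilon-\Upsilon\jmath(\Gamma+\jmath'\Upsilon\jmath)^{-1}\jmath'\Upsilon\big)\iota .
\]
Thus $\|\cE\|_\lambda\le C\|\Delta\|\le\eta$. The first block row of $(\iota,\jmath)$ is $(\gamma^{-1}\Id,0)$, so Step 2 yields (a) and (b).

If $T(\lambda)v=0$, then (\ref{eq:iota}) gives $x=\bH\iota v=-E\iota v$. Hence $\cP x=x$, and (c) follows from (\ref{eq:Ups}). For (d), changing $b$ in $H$ preserves $\npos H$ and moves $\Delta$ by $O(\|\tilde b-b\|)$. Repeat Steps 2 and 3 with the same $\bH$, and note that $\Delta\mapsto\cE$ is Lipschitz near 0 for the norm $\|\cdot\|_\lambda$.
\end{proof}

\subsection{First-order behavior}\label{sub:first}
Here and in Section \ref{sub:clt} we use setting (I).

\begin{proof}[Proof of Theorem \ref{thm:loc}]
Apply Proposition \ref{prop:red} with $z=\lambda=x$ and $\eps'=\eps/2$. For $s=\operatorname{sign}(x)$, we have $|x|\Id=sT+s\,t\cdot\Sigma\preceq sT+C\Omega$. So $-\eta\Omega_x\preceq\cE\preceq\eta\Omega_x$ implies, for large $n$,
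\begin{equation}\label{eq:sand}
(1-s\eta)(T-\psi\Omega)\preceq\hT\preceq(1+s\eta)(T+\psi\Omega).
\end{equation}
By (\ref{eq:lin}) and Proposition \ref{prop:red}(a), $\npos(\hS-x\Id)=j+\nneg\hT$. This proves (a).

For (b) and (c), use (a) with $\eps/2$ in place of $\eps$, so that $\psi$ becomes $\eta=n^{\eps/2}\psi_0$. Fix a component $I$ of $\R\setminus\supp(\mu_0)_\delta$. On $I$, the functions $\widehat N(x)=\npos(\hS-x\Id)$ and $N(x)=j+\nneg T(x)$ are non-increasing. Their jumps are the elements of $\spec(\hS)$ and, by (\ref{eq:dT}), of $\Lambda_0$. Part (a) shows, for $x,y\in I$, that
\begin{equation}\label{eq:inter}
T(y)-T(x)\succeq\eta\Omega\quad\Longrightarrow\quad\widehat N(y)\le N(x)\ \text{ and }\ N(y)\le\widehat N(x).
\end{equation}

For each integer $i$, match the points of $I$ at which $\widehat N$ and $N$ drop below $i$, if both exist. This matching preserves order. Suppose one of the two points is $x_0$. Suppose also that $[x_0-2h,x_0+2h]\subset I$, and that $h\,\partial_xT\succeq\eta\Omega$ on this interval. By (\ref{eq:inter}), the other function is at least $i$ at $x_0-2h$ and less than $i$ at $x_0+2h$. So the partner of $x_0$ exists and lies within $2h$ of it.

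For (b), take $h=\eta\theta$ and use (\ref{eq:dT}). For (c), (\ref{eq:t}) gives $\partial_xT(x)\succeq c\br x^{-2}\Omega$, and we take $h=C\eta\br{x_0}^2$. This is $o(\br{x_0})$ when $|x_0|\le1/\psi$, so the interval lies in $I$ when $x_0\notin\supp(\mu_0)_{2\delta}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:vec}]
Put $T_0=W^{-1/2}T(\lambda)W^{-1/2}$. By (\ref{eq:t}), the first-order Taylor remainder of $t_r$ at $\lambda$ is at most $C|\partial_\lambda t_r(\lambda)||z-\lambda|^2/\br\lambda$ for $|z-\lambda|\le c_0\br\lambda$. Since $|\partial_\lambda t_r|\Sigma_r\preceq W$,
\begin{equation}\label{eq:taylor}
W^{-1/2}T(z)W^{-1/2}=T_0+(z-\lambda)\Id+O\big(|z-\lambda|^2/\br\lambda\big).
\end{equation}
Every nonzero eigenvalue $e$ of $T_0$ satisfies $|e|\ge cg$. Otherwise, by (\ref{eq:taylor}), the corresponding eigenvalue of the left side would change sign between $z=\lambda$ and $z=\lambda-2e$. That would give another value in $\Lambda_0$ closer than $g$.

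Let $\tau=g/\log n$, and apply Proposition \ref{prop:red} with any $\eps'\le\eps/2$. Then
\[
\|W^{-1/2}\cE W^{-1/2}\|\le\eta\omega=o(\tau).
\]
For $|z-\lambda|\le2\tau$, the least singular value of $T_0+(z-\lambda)\Id$ is $|z-\lambda|$. Hence, for real $z$ with $2\eta\omega\le|z-\lambda|\le2\tau$, we have $\nneg\hT(z)=\nneg(T_0+(z-\lambda)\Id)$. By (\ref{eq:lin}), $\hS$ has exactly $m$ eigenvalues at distance less than $2\tau$ from $\lambda$, and they all lie within $2\eta\omega$ of $\lambda$. As $\eps'$ is arbitrary, each satisfies
\begin{equation}\label{eq:close}
\hat\lambda-\lambda\prec\psi_0\omega .
\end{equation}

On the circle $|z-\lambda|=\tau$, the same estimates and $W\succeq\Id$ give $\|\hT^{-1}-T^{-1}\|\le C\eta\omega/\tau^2$. By (\ref{eq:lin}) and Proposition \ref{prop:red}(b), $P(z\Id-\hS)^{-1}P=P\hT^{-1}P$ there. By (\ref{eq:taylor}), the only pole of $T^{-1}$ inside the circle is $\lambda$. Moreover $(z-\lambda)W^{1/2}T^{-1}W^{1/2}$ tends at $\lambda$ to the projection onto $\ker T_0$, so the residue is $V(V'WV)^{-1}V'$. Integrating over the circle bounds the norm in the theorem by $C\eta\omega/\tau\le\psi\omega/g$.
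\end{proof}

\subsection{Fluctuations}\label{sub:clt}

\begin{proof}[Proof of Theorem \ref{thm:clt}]
We have $\varsigma\le Cv'\Omega v$, so $\nu^{1/2}\le C\omega/\sqrt n$. The hypothesis then gives $\psi\omega/g\le C/(\psi\sqrt n)\le1$. Hence (\ref{eq:close}) holds.

By Proposition \ref{prop:red}(b), the matrix $W^{-1/2}\hT(\hat\lambda)W^{-1/2}=T_0+R$ is singular, and (\ref{eq:taylor}) gives $\|R\|\prec\psi_0\omega$. The unit null vector of $T_0$ is $\tilde v=W^{1/2}v/\|W^{1/2}v\|$, and the other eigenvalues of $T_0$ have modulus at least $cg$. The Schur complement onto $\tilde v$ must vanish, so $\tilde v'R\tilde v=O(\|R\|^2/g)$. Cauchy's estimate gives $\|\cE(\hat\lambda)-\cE(\lambda)\|_\lambda\prec\psi_0^2\omega/\br\lambda$. Combine these facts with (\ref{eq:taylor}), Proposition \ref{prop:red}(c), and $g\le\br\lambda\le C\omega$. The result is
\begin{equation}\label{eq:expand}
\hat\lambda-\lambda=-\frac{x'(G-\Pi)x}{v'Wv}+O_\prec\Big(\frac{\psi_0^2\omega^2}{g}\Big).
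\end{equation}
By hypothesis, the remainder is $O_\prec(n^{-2\eps}\nu^{1/2})$.

Since $\lambda=\sum_rt_ry_r$, we have $\|x\|^2\le Cv'\Omega_\lambda v\le Cv'\Omega v$. Block 3 of $\Pi x$ is $Av$, and $\Pi_{44}=-\tF$. Lemma \ref{lem:clt}, applied to $x/(v'\Omega v)^{1/2}$, completes the proof.
\end{proof}

\subsection{Guarantees for the estimator}\label{sub:est}
We use setting (II). We first express the quantities in Algorithm 1 through $H(A)$, at $z=w>0$ and for arbitrary $b\in\R^k$.

Blocks 1--3 of $H(A)$ form an invertible matrix with $d$ positive eigenvalues. Their Schur complement is $\left(\begin{smallmatrix}\Theta&-\Id\\-\Id&F\end{smallmatrix}\right)$, where $\Theta=[b]+ZAA'Z'/w$ satisfies $U\Theta U'=S$. Consider
\[
\begin{pmatrix}\Theta&-\Id&0\\-\Id&0&U'Q\\0&QU&-J\end{pmatrix}.
\]
Since $F=U'QJQU$, eliminating the last block returns the preceding Schur complement. Eliminating the first two blocks returns $-\cM$. Comparing inertias and inverses in the two orders of elimination gives
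\begin{gather}
\npos H(A)=d+M+\nneg\cM-\nneg J,\label{eq:Mcount}\\
-U(H(A)^{-1})_{55}U'=S+SQ\cM^{-1}QS,\qquad \cM^{-1}=J-JQU(H(A)^{-1})_{55}U'QJ,\label{eq:Minv}
\end{gather}
where (\ref{eq:Minv}) requires $H(A)$ to be invertible.

\begin{lemma}\label{lem:b}
$\sup_{w\ge w_\delta}\|\hat b(w)-a^*(w)\|\prec\psi_0^2$.
\end{lemma}

\begin{proof}
Fix a grid point $w\ge w_\delta-c$, with $c$ so small that $\bH$ is stable at $w$. Write $a^*=a^*(w)$. Let $G(b)$ be the inverse of $H(\oA)$ at a general value $b$, and set
\[
h_r(b)=-\Tr B_rUG(b)_{55}U'.
\]
With high probability, $\|G(b)\|\le C$ on a ball of constant radius about $a^*$. The second derivatives of $h$ are bounded there.

In setting (II), $\Pi_{55}=0$ and $\Pi_{45}=-\Id$. Lemma \ref{lem:law}(b) gives $h(a^*)\prec n^{-1}$. Next apply Lemma \ref{lem:law}(c) to each eigenvector of $U'B_rU$, and use $\Tr B_rK_s=\mathbf 1\{r=s\}$. This gives
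\[
\partial_{b_s}h_r(a^*)=\Tr B_rU(GP_sG)_{55}U'=\big((\Id-\sA\sB)^{-1}\big)_{rs}+O_\prec(n^{-1/4}).
\]
So, on a smaller ball of constant radius, with high probability,
\begin{equation}\label{eq:bilip}
c\|b-a^*\|\le\|h(b)-h(a^*)\|\le C\|b-a^*\| .
\end{equation}

We now compare $h$ with $\hat h$ on this ball. Let $\mathring Y=\sqrt nUZ\oA$, with associated matrices $\mathring S$ and $\mathring\cM$. By (\ref{eq:Minv}),
\[
h_r=\Tr B_r(\mathring S+\mathring SQ\mathring\cM^{-1}Q\mathring S),\qquad\|\mathring\cM^{-1}\|\le C .
\]
We have $\operatorname{rank}(Y-\mathring Y)\le L$ and $\|\mathring Y\|\le C\sqrt n$, so at most $L$ singular values of $Y$ are capped. Therefore $\widetilde S-\mathring S$ and $\widetilde\cM-\mathring\cM$ have rank at most $4L$. It follows that at most $4L$ eigenvalues of $\widetilde\cM$ have modulus below $1/\log n$, and that
\[
\widetilde\cM^\dagger-\mathring\cM^{-1}=\widetilde\cM^\dagger(\mathring\cM-\widetilde\cM)\mathring\cM^{-1}-(\Id-\widetilde\cM^\dagger\widetilde\cM)\mathring\cM^{-1}
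\]
has rank at most $8L$. The matrices multiplying $B_r$ in $\hat h_r$ and $h_r$ thus differ by a matrix of rank $O(L)$ and norm $O(\log^3n)$. Uniformly on the ball,
\begin{equation}\label{eq:hh}
\|\hat h(w,b)-h(b)\|\le C\psi_0^2\log^3n .
\end{equation}

Take a union bound over the grid, and fix a small $\eps'>0$. We show by induction on $l$ that $\|\hat b_l-a^*(w_l)\|\le n^{\eps'}\psi_0^2$. This holds for $l=0$. The function $a^*$ is Lipschitz in $1/w$ on our range, so it moves by at most $C/n$ in one step. By the induction hypothesis, the search set at step $l$ lies within $2/\log n$ of $a^*(w_l)$ and contains a point within $C/n$ of it. By (\ref{eq:bilip}) and (\ref{eq:hh}), the minimum of $\|\hat h\|$ is at most $n^{\eps'/2}\psi_0^2$. The same two estimates then give $\|\hat b_l-a^*(w_l)\|\le Cn^{\eps'/2}\psi_0^2$, which closes the induction. Interpolation adds an error of at most $C/n$.
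\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:est}]
Apply Proposition \ref{prop:red}(d) with $z=\lambda=w\ge w_\delta$ and $\tilde b=\hat b(w)$. By Lemma \ref{lem:b}, $\cE$ changes by $O_\prec(\psi_0^2)$ in the norm $\|\cdot\|_w$, so (\ref{eq:sand}) remains valid. With (\ref{eq:Mcount}), this gives, for all $w\ge w_\delta$,
\[
\npos(\Sigma_1-\psi\Omega-w\Id)\le\nneg\cM(w,\hat b(w))-\nneg J\le\npos(\Sigma_1+\psi\Omega-w\Id).
\]
The first claim of (a) follows from the definition of $\hat\mu_i$. The second follows from Weyl's inequality, applied to $(1\pm\psi)\Sigma_1\pm\psi(\Id+\sum_{r\ge2}\Sigma_r)$.

For (b), note that $\mu_i-w_\delta\ge c\br{\mu_i}\ge cg$. Part (a) then gives $\hat\mu_i-\mu_i\prec\psi_0\theta\le n^{-\eps}g$. So Proposition \ref{prop:red}(d) applies with $\lambda=\mu_i$, $z=\hat\mu_i$ and $\tilde b=\hat b(\hat\mu_i)$. Let $\xi$ be the null vector in Algorithm 1, and put $f=U'Q\xi$. The equation $\cM\xi=0$ reads $J\xi=QU\Theta f$. Hence $f\ne0$ and $F\Theta f=f$. It follows that
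\[
\zeta=\big(A'Z'f/(\gamma z),\ Z'f,\ AA'Z'f/z,\ f,\ \Theta f\big)
\]
is a nonzero null vector of $H(A)$. Its first block is a positive multiple of $\hat v_i$. By Proposition \ref{prop:red}(b), $P\hat v_i$ is a positive multiple of $Pu$ for a unit vector $u\in\ker\hT$. Now
\[
\|(\mu_i\Id-\Sigma_1)u\|\le|\hat\mu_i-\mu_i|+\|\cE\|\prec\psi_0\theta,
\]
so $\|u\pm v\|\prec\psi_0\theta/g$ for one choice of sign. As $Pv=v$, (b) follows.

For (c), repeat the derivation of (\ref{eq:expand}) in setting (II), where $W=\Id$, $T_0=\mu_i\Id-\Sigma_1$, and $\omega\le2\theta$. We have just shown that $\hT(\hat\mu_i)$ is singular. Using $\hat b$ in place of $a^*$ adds $O_\prec(\psi_0^2\theta)$ to $\hT$, and the remainder in (\ref{eq:expand}) absorbs this. Lemma \ref{lem:clt}, now with $\Pi_{44}=-F$, gives (c).
\end{proof}

\appendix

\section{Resolvent approximations}\label{app}

Here $i$ indexes block 3 and $\alpha$ indexes block 4, so that $\cZ=\sum_{\alpha\sim i}Z_{\alpha i}(e_ie_\alpha'+e_\alpha e_i')$.

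\subsection{The deterministic equations}\label{app:free}

We recall standard facts on semicircular operators \cite{HT05,MS17}. Let $l_1,l_2,\ldots$ be the creation operators on the full Fock space. They satisfy $l_q^*l_{q'}=\mathbf 1\{q=q'\}$, and each $l_q^*$ annihilates the vacuum. The vacuum state $\varphi$, which we apply entrywise, is faithful on the $C^*$-algebra generated by the $l_q+l_q^*$. For Hermitian matrices $C_q$, the operator $\mathsf s=\sum_qC_q\otimes(l_q+l_q^*)$ has norm at most $2\|\sum_qC_q^2\|^{1/2}$. If $H_0$ is a matrix with $\operatorname{Im}H_0\preceq0$ and $H_0+\mathsf s$ is invertible, then
\begin{equation}\label{eq:dyson}
\Big(H_0-\sum_qC_q\mathsf MC_q\Big)\mathsf M=\Id\qquad\text{for }\mathsf M=\varphi\big((H_0+\mathsf s)^{-1}\big).
\end{equation}

Given a real $\Pi$ of the block form in Section \ref{sec:proofs}, define $\Psi[R]=\cS[\Pi R\Pi]$. This map takes values among the matrices $0\oplus0\oplus[x]\oplus[y]\oplus0$, and it acts on them by $(x,y)\mapsto(\sB y,\sA x)$. Therefore
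\begin{equation}\label{eq:Psi}
\rho(\Psi)^2=\rho(\sA\sB),\qquad \cX_s-\Psi[\cX_s]=P_s ,
\end{equation}
the second identity holding whenever $\cX_s$ is defined.

\begin{proof}[Proof of Proposition \ref{prop:det}]
Use the coefficients $(2n)^{-1/2}(e_ie_\alpha'+e_\alpha e_i')$ and $(2n)^{-1/2}\mathrm i(e_ie_\alpha'-e_\alpha e_i')$ for $\alpha\sim i$. For these, $\sum_qC_qRC_q=\cS[R]$. Let $Z_f$ be block $(4,3)$ of $\mathsf s$. Put $\Sigma_f=\oA'Z_f^*FZ_f\oA$, which has norm at most $C$, and $R_f=(\Sigma_f-z)^{-1}$.

Let $H_f$ be $H(\oA)$ with $b=0$ and with $\mathsf s$ in place of $\cZ$. The elimination leading to (\ref{eq:lin}) shows that $H_f$ is invertible for $z\notin\spec(\Sigma_f)$, with $\|H_f^{-1}\|\le C(1+\gamma^{-2}\|R_f\|)$ and
\begin{equation}\label{eq:blocks}
(H_f^{-1})_{11}=\gamma^{-2}R_f,\quad(H_f^{-1})_{33}=\oA R_f\oA',\quad(H_f^{-1})_{44}=FZ_f\oA R_f\oA'Z_f^*F-F .
\end{equation}
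Define $\Pi=\varphi(H_f^{-1})$, $a_r=n^{-1}\Tr_r\Pi_{33}$ and $t_r=-n^{-1}\Tr_r\Pi_{44}$. By (\ref{eq:dyson}) and conjugation, $\Pi=\bH(\oA)^{-1}$. So (\ref{eq:Pi}) gives (\ref{eq:fixed}). For $z\in\C^+$, (\ref{eq:blocks}) gives the signs required in Theorem \ref{thm:FJ}, so this is the solution described there.

The first identity in (\ref{eq:blocks}) now shows that $\mu_0$ is the spectral law of $\Sigma_f$. By faithfulness, $\supp(\mu_0)=\spec(\Sigma_f)$. The other two identities and the spectral theorem give the representations in (a). The mass of $\varrho_r$ is $n^{-1}\Tr_r\varphi(FZ_f\oA\oA'Z_f^*F)=c_r$.

For (b), take $z=\lambda$ and $\gamma=\br\lambda^{-1/2}$. Then $\|H_f^{-1}\|\le C$, so $\|\Pi\|+\|\bH(\oA)\|\le C$. By (\ref{eq:Pi}), this gives the two norm bounds. Apply (\ref{eq:dyson}) to $H_f-\zeta$ and differentiate at $\zeta=0$. For $R=\varphi(H_f^{-2})$, this yields $R=\Pi^2+\Pi\cS[R]\Pi$. Since $c\Id\preceq\Pi^2\preceq R\preceq C\Id$, we obtain $\Pi\cS[R]\Pi\preceq(1-c)R$. So the positive map $\Pi\cS[\cdot]\Pi$ has spectral radius at most $1-c$. It has the same nonzero eigenvalues as $\Psi$, and (\ref{eq:Psi}) finishes the proof.
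\end{proof}

\subsection{The resolvent on a subspace}

We use two published results. The first is the case of independent entries in \cite[Theorem 2.1 and Corollary 2.3]{EKS19}. It needs no lower bound on the variances.

\begin{theorem}[\cite{EKS19}]\label{thm:EKS}
Let $H$ be real symmetric of size $N\asymp n$, with independent entries on and above the diagonal. Suppose $\|\E H\|\le C$ and all moments of the entries of $\sqrt N(H-\E H)$ are bounded. For $\zeta\in\C^+$, let $\mathsf M(\zeta)$ be the unique solution with positive definite imaginary part of
\[
\mathsf M^{-1}=\E H-\zeta\Id-\E[(H-\E H)\mathsf M(H-\E H)].
\]
Let $\varrho$ be the law with Stieltjes transform $N^{-1}\Tr\mathsf M$, and fix $c>0$. Then $\spec(H)\subset\supp(\varrho)_c$ with high probability. If $|\zeta|\le1$ and $\zeta$ is at distance at least $c$ from $\supp(\varrho)$, then for deterministic unit vectors $x,y$ and matrices $R$,
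\[
x'\big((H-\zeta\Id)^{-1}-\mathsf M\big)y\prec n^{-1/2},\qquad\Tr R\big((H-\zeta\Id)^{-1}-\mathsf M\big)\prec\|R\| .
\]
\end{theorem}

\begin{theorem}[{\cite[Theorem 4.2]{PMT16}}]\label{thm:PMT}
Let $\Phi$ be a bounded symmetric matrix function of independent variables. Let $\Phi^{(q)}$ be its value after the $q^{\text{th}}$ variable is resampled. Put $\mathcal V=\frac12\sum_q\E'(\Phi-\Phi^{(q)})^2$, where $\E'$ averages over the resampling. For each integer $m\ge1$,
\[
\E\Tr(\Phi-\E\Phi)^{2m}\le(4m-2)^m\,\E\Tr\mathcal V^m .
\]
\end{theorem}

\begin{proof}[Proof of Lemma \ref{lem:law}]
For $u\in[0,1]$, put $H_u=\bH+u^2\cS[\Pi]+u\cZ$. The covariance map of $\cZ$ is
\[
\widetilde\cS[R]=\E[\cZ R\cZ]=\cS[R]+n^{-1}\sum_{\alpha\sim i}(R_{\alpha i}e_ie_\alpha'+R_{i\alpha}e_\alpha e_i'),
\]
so $\|\widetilde\cS[R]-\cS[R]\|\le C\|R\|/n$. Let $\ell=n^{-1/2}\sum_{\alpha\sim i}(e_ie_\alpha'+e_\alpha e_i')\otimes l_{\alpha i}$, so that $\ell^*R\ell=\widetilde\cS[R]$. By (\ref{eq:dyson}), the solution in Theorem \ref{thm:EKS} for $H_u$ is $\varphi((H_{u,f}-\zeta)^{-1})$, where
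\begin{equation}\label{eq:factor}
H_{u,f}=\bH+u^2\cS[\Pi]+u(\ell+\ell^*)=(1+u\Pi\ell)^*\,\bH\,(1+u\Pi\ell)+O(n^{-1}).
\end{equation}
A factorization of this type underlies the norm formula of \cite{Leh99}.

Put $\widetilde\Psi[R]=\widetilde\cS[\Pi R\Pi]$. Then $\|(\Pi\ell)^q\|^2=\|\widetilde\Psi^q[\Id]\|$. The map $\Psi$ acts on its range through a bounded $2k\times2k$ matrix of spectral radius at most $1-c$. So $\|\Psi^q[\Id]\|\le1/4$ for some constant $q$, and then $\|(\Pi\ell)^q\|^2\le1/2$. A Neumann series gives $\|(1+u\Pi\ell)^{-1}\|\le C$.

By (\ref{eq:factor}), $\|H_{u,f}^{-1}\|\le C$. Since $\ell^*$ annihilates the vacuum, (\ref{eq:factor}) also gives $\varphi(H_{u,f}^{-1})=\Pi+O(n^{-1})$. Thus $\supp(\varrho)$ avoids a fixed neighborhood of 0, and $\mathsf M(\mathrm i/n)=\Pi+O(n^{-1})$.

Theorem \ref{thm:EKS} applied to $\cZ$ gives $\|Z\|\le C$ with high probability. Applied to $H_u$ on an $n^{-1}$-grid of values of $u$, it gives $\|H_u^{-1}\|\le C$ for all $u\in[0,1]$. So the inertia is constant along the path from $H_0=\bH$ to $H_1=H$, which proves (a). Taking $u=1$ and $\zeta=\mathrm i/n$ proves (b).

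For (c), let $h=n^{-1/4}$. The matrix $\bH+h\cX_s$ is stable, and its inverse is $\Pi-h\Pi\cX_s\Pi+O(h^2)$. By (\ref{eq:Psi}), the random matrix associated with it is $H+hP_s+O(h^2)$, whose inverse is $G-hGP_sG+O(h^2)$. Apply (b) to this pair and to the original pair, subtract, and divide by $h$.

For (d), let $\Phi=\cP G\cP$ if $H$ is invertible with $\|G\|\le n$, and $\Phi=0$ otherwise. Part (b) is uniform in $x$ and $y$, so $\|\E\Phi-\cP\Pi\cP\|\prec n^{-1/2}$. Put $\mathbf g_q=\cP Ge_q$. With high probability,
\[
\|\mathbf g_q\|\le C,\qquad\sum_q\mathbf g_q\mathbf g_q'\preceq C\Id,\qquad\sum_q\|\mathbf g_q\|^2\le CL .
\]
Resampling $Z_{\alpha i}$ adds $O_\prec(n^{-1/2})(e_ie_\alpha'+e_\alpha e_i')$ to $H$. By the resolvent expansion,
\[
\Phi-\Phi^{(\alpha i)}=\sum_{q,q'\in\{i,\alpha\}}\beta_{qq'}\,\mathbf g_q\mathbf g_{q'}',\qquad\beta_{i\alpha},\beta_{\alpha i}\prec n^{-1/2},\qquad\beta_{ii},\beta_{\alpha\alpha}\prec n^{-1}.
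\]
The square of this matrix is at most $4\sum_{q,q'}\beta_{qq'}^2\|\mathbf g_{q'}\|^2\mathbf g_q\mathbf g_q'$. Sum over $\alpha\sim i$. The terms with $q\neq q'$ contribute $O_\prec(L/n)$ in norm, and the others contribute $O_\prec(1/n)$. All quantities are polynomially bounded, so Jensen's inequality gives $\E\|\mathcal V\|^m\le n(L/n)^m$ for each fixed $m$ and large $n$. Theorem \ref{thm:PMT} and Markov's inequality, with $m$ large, give $\|\Phi-\E\Phi\|\prec\psi_0$.
\end{proof}

\subsection{Fluctuations of a quadratic form}

We combine a cumulant expansion with a differential equation for the characteristic function, following the method of \cite{KKP96,LP09}.

\begin{proof}[Proof of Lemma \ref{lem:clt}]
Inside expectations, we replace $G$ by $H(H^2+n^{-20}\Id)^{-1}$. This is smooth in $Z$, and its derivatives are bounded by powers of $n$. Where $\|G\|\le C$, it agrees with $G$ up to $O(n^{-20})$, and so do its first four derivatives. We may therefore compute with $G$ and take expectations of $\prec$ bounds.

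Write $G_{qx}=e_q'Gx$. Let $\phi=e^{\mathrm is\xi}$ and $\dot\phi=\mathrm is\phi$, with $s$ in a bounded set. From $G-\Pi=-\Pi(\cZ+\cS[\Pi])G$, we get
\[
\xi=-\sqrt n\sum_{\alpha\sim i}u_i\big(Z_{\alpha i}G_{\alpha x}+n^{-1}\Pi_{\alpha\alpha}G_{ix}\big).
\]
Let $\partial=\partial/\partial Z_{\alpha i}$. Taylor's theorem gives the cumulant expansion
\begin{equation}\label{eq:cum}
\E[\xi\phi]=-n^{-1/2}\sum_{\alpha\sim i}u_i\Pi_{\alpha\alpha}\E[G_{ix}\phi]-\sum_{l=1}^3\frac{n^{-l/2}}{l!}\sum_{\alpha\sim i}u_i\kappa_{l+1}^{\alpha i}\,\E[\partial^l(G_{\alpha x}\phi)]+\mathcal R .
\end{equation}
Here
\[
|\mathcal R|\le C\sqrt n\sum_{\alpha\sim i}|u_i|\,\E\Big[(|Z_{\alpha i}|+n^{-1/2})^5\sup|\partial^4(G_{\alpha x}\phi)|\Big],
\]
with the supremum over values of the entry between 0 and $Z_{\alpha i}$.

Put $q_i=|u_i|+n^{-1/2}$, so that $\sum_iq_i^2\le C$. By Lemma \ref{lem:law}(b) and the block form of $\Pi$,
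\[
G_{\alpha x},\quad G_{\alpha i},\quad G_{ix}-u_i,\quad G_{\alpha\alpha}-\Pi_{\alpha\alpha}\quad\text{are all }O_\prec(n^{-1/2}).
\]
These bounds also hold throughout the supremum, since $G$ moves there by $O_\prec(n^{-1/2})$ in norm. From $\partial G=-G(e_ie_\alpha'+e_\alpha e_i')G$, we compute
\begin{align*}
\partial G_{\alpha x}&=-G_{\alpha\alpha}G_{ix}-G_{\alpha i}G_{\alpha x},&
\partial^2G_{\alpha x}&=2G_{\alpha\alpha}G_{ii}G_{\alpha x}+O_\prec(n^{-1/2}q_i),\\
\partial\xi&=-2\sqrt n\,G_{ix}G_{\alpha x}\prec q_i,&
\partial^2\xi&=2\sqrt n\,G_{ix}^2G_{\alpha\alpha}+O_\prec(n^{-1/2}).
\end{align*}
For $1\le l\le4$ we also have $\partial^lG_{\alpha x}\prec q_i$ and $\partial^l\xi\prec\sqrt nq_i^2$. Hence $\partial^2\phi,\partial^3\phi\prec\sqrt nq_i^2$ and $\partial^4\phi\prec nq_i^2$. It follows that $\partial^4(G_{\alpha x}\phi)\prec\sqrt nq_i$, and so $\mathcal R\prec n^{-1/2}$.

\emph{The term $l=1$.} Together with the first sum in (\ref{eq:cum}), this is the expectation of
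\[
n^{-1/2}\sum_{\alpha\sim i}u_i\big((G_{\alpha\alpha}-\Pi_{\alpha\alpha})G_{ix}+G_{\alpha i}G_{\alpha x}\big)\phi+2\sum_{\alpha\sim i}u_iG_{ix}G_{\alpha x}^2\,\dot\phi .
\]
The first part is $O_\prec(n^{-1/2})$, by the trace bound in Lemma \ref{lem:law}(b) and $\|G\|\le C$. In the second part, the sum factors within each diagonal block $r$ of $Z$. The sum over $i$ is $y_r+O_\prec(n^{-1/2})$, and the sum over $\alpha$ is $x'GP_rGx$. By Lemma \ref{lem:law}(c), the second part equals
\[
2y'\sB(\Id-\sA\sB)^{-1}y\,\dot\phi+O_\prec(n^{-1/4}).
\]

\emph{The term $l=2$.} The formulas above give
\[
\partial^2(G_{\alpha x}\phi)=G_{\alpha\alpha}G_{\alpha x}\big(2G_{ii}\phi+6\sqrt n\,G_{ix}^2\dot\phi\big)+O_\prec(n^{-1/2}q_i).
\]
The factor in parentheses does not depend on $\alpha$ and is $O_\prec(\sqrt nq_i)$. For fixed $i$, we have $\sum_\alpha\kappa_3^{\alpha i}G_{\alpha\alpha}G_{\alpha x}\prec1$. To see this, replace $G_{\alpha\alpha}$ by $\Pi_{\alpha\alpha}$ at a cost of $O_\prec(1)$, and apply Lemma \ref{lem:law}(b) to a deterministic vector of norm $O(\sqrt n)$. So this term is $O_\prec(n^{-1}\sum_i\sqrt nq_i^2)=O_\prec(n^{-1/2})$.

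\emph{The term $l=3$.} In the Leibniz expansion, every summand other than $3\,\partial G_{\alpha x}\,\partial^2\phi$ is $O_\prec(q_i)$. Therefore
\[
\partial^3(G_{\alpha x}\phi)=-6\sqrt n\,\Pi_{\alpha\alpha}^2u_i^3\dot\phi+O_\prec(q_i).
\]
This term contributes $n^{-1}\sum_{\alpha\sim i}\kappa_4^{\alpha i}\Pi_{\alpha\alpha}^2u_i^4\,\E\dot\phi+O_\prec(n^{-1/2})$.

Altogether, $\E[\xi\phi]=\varsigma^2\E\dot\phi+o(1)$. So $\chi(s)=\E e^{\mathrm is\xi}$ satisfies $\partial_s\chi=-s\varsigma^2\chi+o(1)$, uniformly on bounded sets. Since $\varsigma\le C$ and $\chi(0)=1$, integration proves the lemma.
\end{proof}

\end{document}
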